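\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $U(t,s)$ be the propagator of $-\Delta+V(t,x)$ on $\R^2$, where $V$ is real, measurable in $t$, H\"older continuous in $x$, and $O(\la x\ra^{-2-})$. We assume an integrated local decay estimate, which we verify for small potentials with positive mean and for some large ones. We prove that
$$
\|U(t,s)\|_{L^1\to L^\infty}\les \frac{\log\log(10+|t-s|)}{|t-s|}.
$$
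This rate is attained by arbitrarily small smooth nonnegative potentials with compact support in $x$, so the free dispersive estimate fails in general. There is no loss in the $L^{p'}\to L^p$ estimates for $p<\infty$, and none for $p=\infty$ if $V$ has an absolutely convergent Fourier series in time.
\end{abstract}

\title[Time-dependent potentials in dimension two]{Sharp dispersive estimates for time-dependent Schr\"odinger operators in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In the plane the free Schr\"odinger group has the kernel
$$
e^{it\Delta}(x,y)=\frac1{4\pi i t}\,e^{i|x-y|^2/4t},
$$
and so it maps $L^1$ to $L^\infty$ with norm $(4\pi|t|)^{-1}$. We ask what becomes of this bound for the propagator $U(t,s)$ of
$$
i\partial_tu=-\Delta u+V(t,x)u,\qquad x\in\R^2,
$$
when the potential is localized in space but does not decay in time.

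In $\R^3$, Rodnianski and Schlag \cite{RS} obtained the free decay rate for small potentials whose Fourier transform in time is a measure. For large time-periodic potentials, local decay in $\R^3$ was studied in \cite{GJY}, and Strichartz estimates in dimensions $d\ge3$ were proved in \cite{Gol}. For potentials in uniform motion see \cite{RSS,Cai} when $d\geq 3$ and \cite{CM} when $d=1$. Two things go wrong with perturbation theory in the plane. The free rate $1/t$ is not integrable, and smallness does not prevent trapping: a static potential with $\int V\le 0$ has a bound state at arbitrarily weak coupling \cite{Sim}.

For a static operator $H=-\Delta+V$ on $\R^2$, with $|V|\les\la x\ra^{-3-}$ and zero a regular point of the spectrum, Schlag \cite{Sch} proved that $\|e^{itH}P_{ac}\|_{L^1\to L^\infty}\les|t|^{-1}$. Under the same hypotheses, Erdo\u{g}an and Green \cite{EG} showed that the $1/t$ term of the free evolution is cancelled by the scattered wave. With $w(x)=\log^2(2+|x|)$, their result is
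\begin{equation}\label{EG}
\|w^{-1}e^{itH}P_{ac}f\|_\infty\les\frac{\|wf\|_1}{|t|\log^2|t|},\qquad |t|>2.
\end{equation}
This integrable rate goes back to Murata \cite{Mur}, who worked in weighted $L^2$ spaces.

The closest work on time-dependent potentials in the plane is that of Kirr and Zarnescu \cite{KZ1,KZ2}. They used Murata's estimate to treat the small perturbations of a static operator that arise on linearizing a nonlinear equation about a small bound state. They obtained local decay at the rate $t^{-1}\log^{-2}t$, and $L^p$ decay estimates with logarithmic losses. To our knowledge it has remained open whether the theorem of \cite{RS} has a planar counterpart, even for small time-periodic potentials, and what the true $L^1\to L^\infty$ rate is for general time dependence. We answer both questions.

Throughout the paper $V$ is jointly measurable, and for some $\beta>2$ and $0<\delta<1$
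\begin{equation}\label{hyp}
\sup_{t\in\R}\big\|\la x\ra^{\beta}V(t,\cdot)\big\|_{C^\delta(\R^2)}<\infty .
\end{equation}
We write $v(x)=\la x\ra^{-\beta/2}$, where $\la x\ra=(1+|x|^2)^{1/2}$. The following condition replaces the usual spectral assumption.

\begin{defin}\label{def:reg}
We call $V$ regular if, for all $F$ with bounded support in time,
$$
\Big\|\int_{-\infty}^t vU(t,s)vF(s)\,ds\Big\|_{L^2(\R\times\R^2)}\les\|F\|_{L^2(\R\times\R^2)}.
$$
\end{defin}

For static $V$ this says that $v(H-z)^{-1}v$ is bounded uniformly in $\Im z>0$. It therefore excludes eigenvalues and zero energy resonances; in particular $V=0$ is not regular. We do not treat potentials with bound states. Our main result is as follows.

\begin{theorem}\label{thm:main}
Let $V$ be real and regular, and assume \eqref{hyp}. Then, for $t\ne s$,
\begin{align}
\|vU(t,s)v\|_{L^2\to L^2}&\les\frac1{(1+|t-s|)\log^2(2+|t-s|)},\label{local}\\
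\|U(t,s)\|_{L^1\to L^\infty}&\les\frac{\log\log(10+|t-s|)}{|t-s|},\label{loglog}\\
\|U(t,s)\|_{L^{p'}\to L^p}&\les|t-s|^{-1+\frac2p},\qquad 2\le p<\infty.\label{Lp}
\end{align}
\end{theorem}

Since \eqref{local} implies regularity, the two are equivalent. The rate in \eqref{loglog} is attained arbitrarily close to every regular potential.

\begin{theorem}\label{thm:sharp}
Let $V$ be as in Theorem~\ref{thm:main}. For every sufficiently small $\eps>0$ there is a smooth function $m:\R\times\R^2\to[-1,1]$, with all derivatives bounded, such that $(1+\eps m)V$ is regular and its propagator satisfies
$$
\limsup_{t\to\infty}\frac{t}{\log\log t}\,\|U(t,0)\|_{L^1\to L^\infty}>0 .
$$
\end{theorem}

One may take for $V$ any nonzero static potential $0\le V\in C_c^\infty(\R^2)$. Thus smallness, smoothness, positivity and compact support together do not give the free rate. It is restored if
\begin{equation}\label{ap}
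V(t,x)=\sum_je^{i\omega_jt}V_j(x),\qquad \omega_j\in\R,\qquad\sum_j\|\la x\ra^\beta V_j\|_\infty<\infty .
\end{equation}
This covers sufficiently smooth periodic and quasi-periodic time dependence, with no condition on the frequencies.

\begin{theorem}\label{thm:ap}
Let $V$ be as in Theorem~\ref{thm:main}, and assume \eqref{ap}. Then
\begin{align}
\|U(t,s)f\|_\infty&\les\frac{\|f\|_1}{|t-s|},&&t\neq s,\label{free}\\
\|w^{-1}U(t,s)f\|_\infty&\les\frac{\|wf\|_1}{|t-s|\log^2|t-s|},&&|t-s|>2.\label{weighted}
\end{align}
\end{theorem}

The same conclusions hold after adding a small potential whose Fourier transform in time is a measure, as in \cite{RS}; see the remark in Section~\ref{sec:ap}. The next theorem makes these results unconditional for three classes of potentials.

\begin{theorem}\label{thm:ex}
A real potential satisfying \eqref{hyp} is regular in each of the following cases.

\noindent{\rm (a)} For some $L\ge2$, and with a constant $C_\beta$ depending only on $\beta$,
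$$
\inf_{n\in\mathbb Z}\frac1L\int_{nL}^{(n+1)L}\!\!\int_{\R^2}V(t,x)\,dx\,dt>C_\beta\log L\;\|\la x\ra^\beta V\|_\infty^2 .
$$
{\rm (b)} $V=V_0(x)+V_1(t,x)$, where $|V_0|\les\la x\ra^{-3-}$, the operator $-\Delta+V_0$ is nonnegative and regular at zero, and $\|\la x\ra^\beta V_1\|_\infty$ is sufficiently small.

\noindent{\rm (c)} $V=V_0(x)+V_1(\Omega t,x)$, where $V_0$ is as in {\rm (b)}, $V_1$ is of any size and satisfies \eqref{ap} with $\inf|\omega_j|>0$, and $\Omega$ is sufficiently large.
\end{theorem}

For example, if $V$ is periodic in time with positive space-time mean, then $\eps V$ is regular for all small $\eps>0$ by (a). By \cite{Sim}, the sign condition cannot be dropped.

The weighted bound \eqref{weighted} is derived from the following kernel estimate.

\begin{theorem}\label{thm:kernel}
Let $V$ be as in Theorem~\ref{thm:main}, and let $M=\la x\ra+\la y\ra$. There is $\g>0$ such that, for all $s$ and all $t\ge4M^2$,
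$$
|U(s+t,s)(x,y)|\les\frac{\log^2M}{t\log^2t}+\frac{\log M}t\Big(\frac{M^2}t\Big)^\g .
$$
\end{theorem}

As in \cite{EG}, the power of $M$ is then traded for a logarithm. For $t\ge M^4$ the first term on the right dominates. For $2<t<M^4$ we use \eqref{free} and $1\le16\log^2M/\log^2t$. Since $\log^2M\les w(x)w(y)$, we obtain \eqref{weighted}.

Our starting point is the cancellation behind \eqref{EG}. Lemma~\ref{lem:cancel} gives a form of it that survives arbitrary time dependence. It implies that the wave from a source at distance $N$, which has momentum $N/2\tau$ when it passes the potential at time $\tau$, is screened from size $1/\tau$ down to $1/(\tau\log(\tau/N))$. For $\tau>N^2$ the integrable rate takes over. In between we have
$$
\int_{2N}^{N^2}\frac{d\tau}{\tau\log(\tau/N)}\sim\log\log N .
$$
A potential whose frequency follows that of the incoming wave adds these contributions coherently. A potential with fixed frequencies cannot do so.

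We borrow several other ideas. Wiener's lemma was brought into dispersive estimates by Beceanu \cite{Bec}, see also \cite{BG}, and we use it for matrices in the manner of Baskakov \cite{Bas} and Jaffard \cite{Jaf}. Pointwise decay was deduced from integrated local decay for nonstationary wave equations in \cite{MTT}. A first Born term is also the source of the counterexample in \cite{GV}.

Since $U(s,t)=U(t,s)^*$ for real $V$, we only consider $t>s$.

\section{The Free Evolution}\label{sec:free}

Fix $0<\g<\min(\delta,\frac18,\frac{\beta-2}{32})$ and write $V=vWv$. By \eqref{hyp}, multiplication by $W(t)$ is bounded on $H^r(\R^2)$ for $|r|\le\g$, uniformly in $t$. The pairing $\la f,g\ra=\int fg$ is bilinear. Let $P$ be the orthogonal projection onto $v$ and let $Q=1-P$. Note that $P:H^{-\g}\to H^\g$. We set
$$
k(t)=t^{-1/2}\ \text{ for }0<t\le1,\qquad k(t)=t^{-1}(1+\log t)^{-2}\ \text{ for }t>1 .
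$$
This function is decreasing and integrable, and $k(t/2)\les k(t)$. Hence $k*k\les k$. Moreover,
\begin{equation}\label{kfacts}
k(t)\les\frac1{t\log^2(2+t)},\qquad\int_0^\infty k(\rho)\min\Big(1,\frac\rho\ell\Big)d\rho\les\frac1{\log\ell}\quad(\ell\ge2).
\end{equation}

\begin{lemma}\label{lem:phase}
Let $u=v$ on $\R^2$, or $u=v\otimes v$ on $\R^4$. If $\varphi$ is real and $|\varphi|+|\nabla\varphi|\le\eps\la z\ra^2$, then $\|u(e^{i\varphi}-1)\|_{H^r}\les\eps^r$ for $0\le r\le8\g$.
\end{lemma}

\begin{proof}
Split the function smoothly into pieces supported where $\la z\ra\approx2^j$. The $j$th piece has $L^2$ norm $\les2^{-j(\beta/2-1)}$ and $H^1$ norm $\les\eps4^j2^{-j(\beta/2-1)}$. Interpolate, and sum using $2r<\beta/2-1$.
\end{proof}

\begin{lemma}\label{lem:K}
For $t>0$ let $K(t)=ive^{it\Delta}v$ and $p(t)=\frac1{4\pi(1+t)}$. Then
$$
K(t)=p(t)\la\cdot,v\ra v+K_1(t),\qquad\|K_1(t)\|_{H^{-\g}\to H^\g}\les\min(t^{-1/2},t^{-1-\g})\les k(t).
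$$
\end{lemma}

\begin{proof}
The kernel of $K(t)$ is $(4\pi t)^{-1}v(z)v(z')e^{i|z-z'|^2/4t}$. The $H^{8\g}(\R^4)$ norm of a kernel controls its operator norm from $H^{-4\g}$ to $H^{4\g}$. By Lemma~\ref{lem:phase},
$$
\big\|K(t)-(4\pi t)^{-1}\la\cdot,v\ra v\big\|_{H^{-4\g}\to H^{4\g}}\les t^{-1-8\g}.
$$
This gives the claim for $t\ge1$. For $t\le1$ it gives $\|K(t)\|_{H^{-4\g}\to H^{4\g}}\les t^{-2}$, which we interpolate with $\|K(t)\|_{L^2\to L^2}\le1$.
\end{proof}

Next we consider the free wave from a point source. We write $X=\la x\ra$ and $Y=\la y\ra$, and for $\tau>0$ we put
$$
a_y(\tau)(z)=v(z)\,e^{i\tau\Delta}(z,y),\qquad c_y(\tau)=\frac{e^{i|y|^2/4\tau}}{4\pi i\tau}.
$$
We set $a_y(\tau)=0$ for $\tau\le0$.

\begin{lemma}\label{lem:a}
For $\tau>0$ and $|r|\le\g$ we have
\begin{align}
\|a_y(\tau)\|_{H^r}&\les\tau^{-1}(1+Y/\tau)^r,\label{a1}\\
\|a_y(\tau)-c_y(\tau)v\|_{H^\g}&\les\tau^{-1}(Y/\tau)^\g.\label{a2}
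\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{a2} is Lemma~\ref{lem:phase} with $\varphi=(|z|^2-2y\cdot z)/4\tau$.

For \eqref{a1}, take a smooth partition of unity $\chi_R$, $R\in2^{\mathbb Z}$, with $\chi_R$ supported in $R/2\le|z-y|\le2R$. Let $\mu_R$ be the $L^2$ norm of $v$ on this annulus, and let $g_R=\chi_Rve^{i\phi}$ with $\phi=|z-y|^2/4\tau$. Clearly $\|g_R\|_2\le \mu_R$. Differentiating, or integrating by parts with $e^{i\phi}=-2i\tau|z-y|^{-2}(z-y)\cdot\nabla e^{i\phi}$, we find
$$
\|g_R\|_{H^{\pm1}}\les \mu_R(1+R^{-1})(1+R/\tau)^{\pm1}.
$$
By interpolation,
$$
\|g_R\|_{H^r}\les(1+Y/\tau)^r\,\mu_R\,(1+R^{-1})^\g\Big(\frac RY+\frac YR\Big)^\g .
$$
We have $\mu_R\les RY^{-\beta/2}$ for $R\le Y/4$, $\mu_R\les R^{1-\beta/2}$ for $R\ge4Y$, and $\mu_R\les1$ for the remaining $R$. Summing over $R$ yields \eqref{a1}.
\end{proof}

\section{Local Decay and the Cancellation at Zero Energy}\label{sec:local}

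We identify an operator valued kernel $A(t,s)$, $t>s$, with the operator $F\mapsto\int_{-\infty}^tA(t,s)F(s)\,ds$. A function of one time variable, such as $K$, is read as a function of $t-s$, while $W$ acts by multiplication. Let
$$
G(t,s)=ivU(t,s)v .
$$
In this notation Duhamel's formula reads
\begin{equation}\label{duh}
G=K-KWG=K-GWK .
\end{equation}

We fix a nonzero $0\le V_*\in C_c^\infty(\R^2)$ and set $H_*=-\Delta+V_*$. A bounded solution of $H_*\psi=0$ has $\nabla\psi=O(|x|^{-2})$. Hence $\int|\nabla\psi|^2+V_*|\psi|^2=0$, and $\psi=0$. So zero is a regular point, see \cite{JN}, and the spectrum of $H_*$ is purely absolutely continuous. Since $vw\in L^2$, the estimate \eqref{EG} shows that $G_*(t)=ive^{-itH_*}v$ satisfies
\begin{equation}\label{Gstar}
\|G_*(t)\|_{L^2\to L^2}\les k(1+t).
\end{equation}
With $W_*=v^{-2}(V-V_*)$ we have
\begin{equation}\label{duhstar}
G=G_*-G_*W_*G=G_*-GW_*G_* .
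\end{equation}

We need the noncommutative Wiener lemma of Bochner and Phillips \cite{BP} in its almost periodic form, see also \cite{BK}.

\begin{lemma}\label{lem:BP}
Let $F(h)=\sum_je^{i\omega_jh}F_j$, where the $F_j$ lie in a unital Banach algebra and $\sum\|F_j\|<\infty$. Suppose that $F(h)$ is invertible for all $h\in\R$ and that $\sup_h\|F(h)^{-1}\|<\infty$. Then $F(h)^{-1}$ has an absolutely convergent expansion of the same kind, with frequencies in the group generated by the $\omega_j$.
\end{lemma}

The first step is the proof of \eqref{local}.

\begin{prop}\label{prop:local}
If $V$ is regular, then $\|G(t,s)\|_{L^2\to L^2}\les k(1+t-s)$.
\end{prop}

\begin{proof}
Both $G$ and $G_*$ extend to bounded operators on $L^2(\R\times\R^2)$. By \eqref{duhstar}, $A=1+G_*W_*$ has the bounded inverse $B=1-GW_*$. Let $\Pi_n$ be the restriction to $n\le t<n+1$. Put $A_j=\sum_n\Pi_{n+j}A\Pi_n$, and define $B_j$ in the same way. These operators vanish for $j<0$, and $\|A_j\|\les k(1+j)$ by \eqref{Gstar}. Conjugating $A$ by the unitary operator $\sum_ne^{inh}\Pi_n$ produces $\sum_je^{ijh}A_j$. By Lemma~\ref{lem:BP}, the sequence $b_j=\|B_j\|$ is summable.

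The power series $B(z)=\sum z^jB_j$ is the inverse of $A(z)=\sum z^jA_j$. Comparing coefficients in $B'=-BA'B$ gives
$$
jb_j\les\sum_{i+l+i'=j}\frac{b_ib_{i'}}{\log^2(2+l)}.
$$
The terms with $l\ge j/3$ contribute $O(\log^{-2}(2+j))$. In the other terms $\max(i,i')\ge j/3$. Since $\sum_{l\le j}\log^{-2}(2+l)\les j\log^{-2}(2+j)$, we get for $j\ge1$
$$
b_j\le Ck(1+j)+\frac C{\log^2(2+j)}\max_{j/3\le i\le j}b_i .
$$
Let $M_j=\max_{i\le j}b_i/k(1+i)$. For $j\ge j_0$, with $j_0$ large, it follows that $b_j/k(1+j)\le C+M_j/2$. Thus $M_j$ is bounded, and $b_j\les k(1+j)$.

Now fix $s$ and $\|f\|_2=1$. Let $g(t)=G(t,s)f$ and $g_*(t)=G_*(t-s)f$, both extended by zero to $t\le s$. Then $g=g_*-G_*W_*g$, and by causality $g=Bg_*$. Hence $\|\Pi_ng\|\les k(2+n-s)$ for $n>s-1$. Inserting this into $g=g_*-G_*W_*g$ and using \eqref{Gstar} proves the pointwise bound.
\end{proof}

In the next two lemmas, and in Section~\ref{sec:main} through the proof of \eqref{loglog}, we allow $V$ to be complex. We use only \eqref{hyp} and
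\begin{equation}\label{H}
\|G(t,s)\|_{L^2\to L^2}\les k(t-s),
\end{equation}
and all constants depend only on the bounds in these two conditions. Both are invariant under translation in time. They are also invariant under reflection, because the propagator of $V(t_0-t,x)$ is the transpose of $U(t_0-s,t_0-t)$.

\begin{lemma}\label{lem:smooth}
We have $\|G(t,s)\|_{H^{-\g}\to H^\g}\les k(t-s)$.
\end{lemma}

\begin{proof}
Since $Qv=0$, we have $QK=QK_1$ and $KQ=K_1Q$. By \eqref{duh},
$$
G=PG+QK_1(1-WG)=GP+(1-GW)K_1Q .
$$
The first expression, with Lemma~\ref{lem:K} and $k*k\les k$, gives the bound from $L^2$ to $H^\g$. Using this in the second expression gives the claim.
\end{proof}

We now come to the cancellation. It says that a constant incoming wave is exactly annihilated by the wave that it scatters.

\begin{lemma}\label{lem:cancel}
For every $t\in\R$,
$$
\int_{-\infty}^tG(t,\sigma)W(\sigma)v\,d\sigma=v .
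$$
\end{lemma}

\begin{proof}
Let $F_n(\sigma)=v$ for $t-n\le\sigma\le t$, and $F_n=0$ otherwise. By Lemma~\ref{lem:K}, on this interval
$$
KF_n(\sigma)=\frac{\|v\|_2^2}{4\pi}\log(1+\sigma-t+n)\,v+O_{L^2}(1),
$$
and $KF_n(\sigma)=0$ for $\sigma<t-n$. On the other hand, $GF_n(t)=O_{L^2}(1)$ by \eqref{H}. Divide the identity $KF_n(t)=GF_n(t)+GWKF_n(t)$ by $\log n$ and let $n\to\infty$. Since $k$ is integrable, the lemma follows by dominated convergence.
\end{proof}

Let $\fA$ be the space of strongly measurable kernels for which
$$
\sup_{t>s}\frac{\|A(t,s)\|_{L^2\to L^2}}{k(t-s)}<\infty .
$$
Because $k*k\les k$, a multiple of this norm makes $\fA$ a Banach algebra, to which we adjoin a unit.

\begin{lemma}\label{lem:ap}
If $V$ is regular and satisfies \eqref{ap}, then there are real numbers $\nu_j$ and operators $T_j(\rho)$ such that
\begin{equation}\label{Tj}
(WGW)(\tau,\tau-\rho)=\sum_je^{i\nu_j\tau}T_j(\rho),\qquad\sum_j\int_0^\infty\|T_j(\rho)\|_{L^2\to L^2}\,d\rho<\infty .
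\end{equation}
\end{lemma}

\begin{proof}
The translations $A^h(t,s)=A(t+h,s+h)$ are isometric automorphisms of $\fA$. By \eqref{ap} and \eqref{Gstar}, $(1+G_*W_*)^h$ is an absolutely convergent trigonometric series in $h$ with coefficients in $\fA$. Its inverse is $(1-GW_*)^h$. By Proposition~\ref{prop:local}, this inverse lies in $\fA$, and its norm is independent of $h$. So it is such a series too, by Lemma~\ref{lem:BP}. The same then holds for $G^h=(1-GW_*)^hG_*$ and for $(WGW)^h$. Evaluate the last series at $(t,s)=(0,-\rho)$ with $h=\tau$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

By translation we may take $s=0$. Define
\begin{equation}\label{fdef}
f_y=a_y-GWa_y=a_y-KWf_y ,
\end{equation}
where the second equality follows from \eqref{duh}. The integrals converge by \eqref{a1} with $r=-\g$. For bounded $g$ with compact support, Duhamel's formula gives $vU(\tau,0)g=\int f_y(\tau)g(y)\,dy$. Applying it once more, we see that $U(t,0)$ has the kernel
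\begin{equation}\label{kernel}
U(t,0)(x,y)=e^{it\Delta}(x,y)-i\int_0^t\la W(\tau)f_y(\tau),a_x(t-\tau)\ra\,d\tau .
\end{equation}
Near each endpoint we pair $H^{-\g}$ with $H^\g$. By \eqref{a1} and the next proposition, the integral then converges absolutely and locally uniformly in $(x,y)$. In particular the kernel is continuous.

\begin{prop}\label{prop:f}
We have
\begin{align}
\|f_y(\tau)-a_y(\tau)\|_{H^\g}&\les\frac1\tau\Big(\frac\tau Y\Big)^\g,&&0<\tau\le2Y,\label{f1}\\
\|f_y(\tau)\|_{H^\g}&\les\frac1{\tau\log(\tau/Y)},&&\tau\ge2Y,\label{f2}\\
\|f_y(\tau)\|_{H^\g}&\les k(\tau)\log(2Y)+\frac1\tau\Big(\frac{Y^2}\tau\Big)^\g,&&\tau\ge2Y^2.\label{f3}
\end{align}
\end{prop}

\begin{proof}
By \eqref{a1}, $\|a_y(\sigma)\|_{H^{-\g}}\les\sigma^{\g-1}Y^{-\g}$. Lemma~\ref{lem:smooth} therefore bounds the left side of \eqref{f1} by
$$
Y^{-\g}\int_0^\tau k(\tau-\sigma)\sigma^{\g-1}d\sigma\les Y^{-\g}\big(k(\tau)\tau^\g+\tau^{\g-1}\big)\les Y^{-\g}\tau^{\g-1}.
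$$

Let $\tau\ge2Y$. By Lemma~\ref{lem:cancel} we may subtract a constant wave from $a_y$:
$$
f_y(\tau)=\big[a_y(\tau)-c_y(\tau)v\big]-\int_{-\infty}^\tau G(\tau,\sigma)W(\sigma)\big[a_y(\sigma)-c_y(\tau)v\big]d\sigma .
$$
For $\tau/2\le\sigma\le\tau$ we have $|c_y'(\sigma)|\les Y\tau^{-2}$. Together with \eqref{a2}, this gives
$$
\|a_y(\sigma)-c_y(\tau)v\|_{H^\g}\les\frac1\tau\Big(\frac Y\tau\Big)^\g+\frac1\tau\min\Big(1,\frac{(\tau-\sigma)Y}\tau\Big).
$$
By \eqref{kfacts} with $\ell=\tau/Y$, the first bracket and the integral over $[\tau/2,\tau]$ obey \eqref{f2}. The rest of the integral is at most a constant times
$$
k(\tau)\int_0^{\tau/2}\|a_y(\sigma)\|_{H^{-\g}}d\sigma+\frac1\tau\int_{\tau/2}^\infty k(\rho)\,d\rho\les\frac1{\tau\log\tau}.
$$
This proves \eqref{f2}.

For \eqref{f3} we compare the point source with a smooth one. Let $\phi=v/\|v\|_2^2$, $a_*(\sigma)=-iK(\sigma)\phi$ and $d_y=a_y-a_*$. We have $\|a_*(\sigma)\|_2\les(1+\sigma)^{-1}$. By Lemmas~\ref{lem:K} and \ref{lem:a},
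\begin{equation}\label{d}
\|d_y(\sigma)\|_{H^\g}\les\frac1\sigma\Big(\frac{Y^2}\sigma\Big)^\g\quad(\sigma\ge Y^2),\qquad\int_0^\infty\|d_y(\sigma)\|_{H^{-\g}}d\sigma\les\log(2Y).
\end{equation}
By \eqref{duh}, $(a_*-GWa_*)(\tau)=-iG(\tau,0)\phi$. Therefore
$$
f_y(\tau)=-iG(\tau,0)\phi+d_y(\tau)-(GWd_y)(\tau).
$$
Splitting the last integral at $\sigma=\tau/2$ and using Lemma~\ref{lem:smooth} and \eqref{d} gives \eqref{f3}.
\end{proof}

We record three consequences of the proposition and \eqref{a1}:
\begin{gather}
\|f_y(\tau)\|_2\les\frac1\tau,\qquad\int_0^\infty\|f_y(\tau)\|_{H^{-\g}}d\tau\les\log(2Y),\label{f4}\\
\int_0^{2Y}\|f_y(\tau)\|_{H^{-\g}}d\tau+\int_{2Y^2}^\infty\|f_y(\tau)\|_{H^\g}d\tau\les1.\label{f5}
\end{gather}

Only the times between $2Y$ and $2Y^2$ can cause a loss. To state this, let
$$
I=\int_J\la W(\tau)f_y(\tau),a_x(t-\tau)\ra\,d\tau,\qquad J=\{\tau:2Y<\tau<\min(2Y^2,t/2)\}.
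$$
Let $\widetilde I$ be the same expression for the reflected potential $V(t-\cdot)$, with $x$ and $y$ exchanged. A tilde on $f_x$ will also refer to this potential.

\begin{prop}\label{prop:red}
For all $t>0$ we have $|U(t,0)(x,y)|\les t^{-1}+|I|+|\widetilde I|$.
\end{prop}

\begin{proof}
In the integral in \eqref{kernel}, insert $f_y=a_y-GWa_y$ for $\tau>t/2$, and split the inner integral at $\sigma=t/2$. After a transposition, the integral in \eqref{kernel} becomes $S_1+S_2-S_3$, where
\begin{align*}
S_1&=\int_0^{t/2}\la W(\tau)f_y(\tau),a_x(t-\tau)\ra\,d\tau,\\
S_2&=\int_0^{t/2}\la W(t-\tau)\widetilde f_x(\tau),a_y(t-\tau)\ra\,d\tau,\\
S_3&=\int_{t/2}^t\int_0^{t/2}\la(WGW)(\tau,\sigma)a_y(\sigma),a_x(t-\tau)\ra\,d\sigma\,d\tau .
\end{align*}
Put $\alpha(\sigma)=\sigma^{-1}(1+1/\sigma)^{-\g}$. By \eqref{a1} and Lemma~\ref{lem:smooth},
$$
|S_3|\les\int_0^{t/2}\int_0^{t/2}\alpha(\sigma)\,k(t-\sigma-\sigma')\,\alpha(\sigma')\,d\sigma\,d\sigma' .
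$$
The region $\min(\sigma,\sigma')\le t/4$ contributes $O(k(t)\log^2(2+t))$, which is $O(1/t)$ by \eqref{kfacts}. The remaining region contributes $O(t^{-1}\|k\|_1)$.

By symmetry it remains to show that $S_1=I+O(1/t)$. For $\tau<t/2$ and $|r|\le\g$ we have $\|a_x(t-\tau)\|_{H^r}\les t^{-1}\eta^r$, where $\eta=1+X/t$. The times $\tau>2Y^2$ thus contribute $O(1/t)$ by \eqref{f5}. For $\tau<2Y$, the same holds for the contribution of $f_y-a_y$, by \eqref{f1}. Finally, we apply \eqref{a1} with $r=\pm\g$ and take the better bound:
$$
\int_0^{\min(2Y,t/2)}|\la Wa_y(\tau),a_x(t-\tau)\ra|\,d\tau\les\frac1t\int_0^\infty\min\Big(\frac Y{\tau\eta},\frac{\tau\eta}Y\Big)^\g\frac{d\tau}\tau\les\frac1t .
$$
\end{proof}

\begin{proof}[Proof of \eqref{loglog}]
Write $\cL(t)=\log\log(10+t)$. By \eqref{f2},
$$
|I|\les\frac1t\int_J\frac{d\tau}{\tau\log(\tau/Y)}\les\frac{\cL(t)}t ,
$$
and $\widetilde I$ satisfies the same bound. Now apply Proposition~\ref{prop:red}.
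\end{proof}

\begin{proof}[Proof of \eqref{Lp}]
From here on $V$ is real unless we say otherwise. Let $\Phi(\tau)=\|vU(\tau,0)f\|_2$ for $\tau>0$. By \eqref{f4}, $\Phi(\tau)\les\|f\|_1/\tau$. By \eqref{local}, unitarity and a $TT^*$ argument, $\|\Phi\|_{L^2}\les\|f\|_2$. In particular $f\mapsto\Phi$ is of weak type $(1,1)$ and of strong type $(2,2)$. The Marcinkiewicz and Riesz--Thorin theorems give, for $2\le p<\infty$,
$$
\|\Phi\|_{L^{p'}(0,\infty)}\les\|f\|_{p'},\qquad\|\Phi\|_{L^p(t/2,\infty)}\les t^{-1+\frac2p}\|f\|_{p'}.
$$
The same bounds hold for $\Psi(\tau)=\|ve^{-i\tau H_*}g\|_2$, since $V_*$ is regular. By Duhamel's formula,
$$
|\la U(t,0)f,g\ra|\les|\la e^{-itH_*}f,g\ra|+\int_0^t\Phi(\tau)\Psi(t-\tau)\,d\tau .
$$
The first term is $O(t^{-1+2/p}\|f\|_{p'}\|g\|_{p'})$ by \cite{Sch} and interpolation. So is the second, by H\"older's inequality on $[0,t/2]$ and on $[t/2,t]$.
\end{proof}

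Together with Proposition~\ref{prop:local}, this completes the proof of Theorem~\ref{thm:main}.

\section{Proof of Theorems~\ref{thm:ap} and \ref{thm:kernel}}\label{sec:ap}

We saw in the introduction that \eqref{weighted} follows from \eqref{free} and Theorem~\ref{thm:kernel}. The next lemma supplies the oscillation needed for \eqref{free}.

\begin{lemma}\label{lem:osc}
Let $\rho\ge0$ and $\nu\in\R$, and let $J'$ be an interval on which $\tau\le t/2$ and $Y\le\tau-\rho\le2Y^2$. Then, for $g\in L^2$,
$$
\Big|\int_{J'}e^{i\nu\tau}c_y(\tau-\rho)\la g,a_x(t-\tau)\ra\,d\tau\Big|\les\frac{\|g\|_2}t .
$$
\end{lemma}

\begin{proof}
Since $gv\in L^1$, it suffices to show, uniformly in $z$, that
$$
\Big|\int_{J'}\frac{e^{i\Phi(\tau)}\,d\tau}{(\tau-\rho)(t-\tau)}\Big|\les\frac1t,\qquad\Phi(\tau)=\nu\tau+\frac{|y|^2}{4(\tau-\rho)}+\frac{|x-z|^2}{4(t-\tau)}.
$$
For $|y|\le1$ we take absolute values. Otherwise, note that $\Phi''\ge\frac12|y|^2(\tau-\rho)^{-3}$. On the part of $J'$ where $R\le\tau-\rho\le2R$, the amplitude has size and total variation $O(1/Rt)$. By van der Corput's lemma this part contributes $O(R^{1/2}/|y|t)$. Sum over dyadic $R\le2Y^2$.
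\end{proof}

\begin{proof}[Proof of \eqref{free}]
We show that $|I|\les1/t$. Write
$$
a_y(\sigma)=\mathbf 1_{\sigma>Y}\,c_y(\sigma)v+e(\sigma).
$$
By Lemma~\ref{lem:a}, $\int_0^\infty\|e\|_{H^{-\g}}\les1$ and $\int_Y^\infty\|e\|_{H^\g}\les1$. By Lemma~\ref{lem:smooth}, it follows that $\int_J\|e-GWe\|_2\,d\tau\les1$. Thus $e$ contributes $O(1/t)$ to $I$. By \eqref{ap} and \eqref{Tj}, what remains of $I$ is
\begin{multline*}
\sum_j\int_Je^{i\omega_j\tau}c_y(\tau)\la v^{-1}V_j,a_x(t-\tau)\ra\,d\tau\\
-\sum_j\int_0^\infty\int_{J\cap\{\tau>\rho+Y\}}e^{i\nu_j\tau}c_y(\tau-\rho)\la T_j(\rho)v,a_x(t-\tau)\ra\,d\tau\,d\rho .
\end{multline*}
This is $O(1/t)$ by Lemma~\ref{lem:osc}.

The potential $V(-t,x)$ also satisfies the hypotheses. A translation in time only multiplies the $V_j$ and $T_j$ by unimodular constants. Hence the bound applies to $\widetilde I$ as well, and it is uniform in the initial time. Proposition~\ref{prop:red} finishes the proof.
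\end{proof}

\noindent{\bf Remark.} Let $V_1$ be as in Theorem~\ref{thm:ap}, and let $V_2=\int e^{i\omega t}V_\omega(x)\,d\mu(\omega)$ be real and satisfy \eqref{hyp}. Suppose that $\int\|\la x\ra^\beta V_\omega\|_\infty\,d|\mu|(\omega)$ is small, depending on $V_1$. Denote by $G_1$ the kernel $G$ for $V_1$. The kernel for $V=V_1+V_2$ is then $\sum_n(-G_1v^{-2}V_2)^nG_1$. By the proof of Lemma~\ref{lem:ap}, the translates of this series form an absolutely convergent superposition of exponentials with coefficients in $\fA$. So $V$ is regular, and \eqref{Tj} holds with integrals in place of the sums. The proof above is unchanged, and the conclusions of Theorem~\ref{thm:ap} hold for $V$.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Take $s=0$, and let $\phi$ and $d_x$ be as in the proof of Proposition~\ref{prop:f}. Pair the second form of \eqref{fdef} with $\phi$ and subtract the result from \eqref{kernel}. This gives
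\begin{multline*}
U(t,0)(x,y)=\la f_y(t),\phi\ra+\big[e^{it\Delta}(x,y)-\la a_y(t),\phi\ra\big]\\-i\int_0^t\la W(\tau)f_y(\tau),d_x(t-\tau)\ra\,d\tau .
\end{multline*}
The first term is controlled by \eqref{f3}. The two terms in the bracket have the same leading part $1/4\pi it$, and by \eqref{a2} their difference is $O(t^{-1}(M^2/t)^\g)$.

For $\tau<t/2$ we use the first bound in \eqref{d} and the second in \eqref{f4}. This part of the integral is $O(t^{-1}(M^2/t)^\g\log M)$. For $\tau>t/2$ we use \eqref{f3} and the second bound in \eqref{d}. This part is at most a constant times
$$
\big(k(t)\log M+t^{-1}(M^2/t)^\g\big)\log M .
$$
The theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Let $\eta\ge1$ be a constant to be fixed below. For large $N$ set
$$
y=(N,0),\qquad t=N^2,\qquad x=(2\eta t,0).
$$
Choose a smooth function $0\le\zeta\le1$ that is supported in $[4N,N^{3/2}]$, equals $1$ on $[8N,N^{3/2}/2]$, and satisfies $|\zeta^{(j)}(\tau)|\les_j\tau^{-j}$. Define
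$$
m_N(\tau,z)=\zeta(\tau)\cos\psi(\tau,z),\qquad\psi(\tau,z)=\frac{N^2}{4\tau}+\frac{|x|^2}{4(t-\tau)}-\eta z_1 .
$$
Each derivative of $m_N$ is bounded uniformly in $N$. We take $m=\sum_nm_{N_n}$, where $N_1$ is large and $N_{n+1}=N_n^2$. The summands have disjoint supports in time.

The functions $f_y$ and $\widetilde f_x$ below belong to the unperturbed potential $V$. We need the asymptotic behavior of
$$
q(\tau)=\la W(\tau)f_y(\tau),v\ra .
$$
Its leading term turns out not to depend on $V$.

\begin{lemma}\label{lem:charge}
As $N\to\infty$,
$$
\int\zeta(\tau)e^{-iN^2/4\tau}q(\tau)\,d\tau=\frac1{2i}\log\log N+O(1).
$$
\end{lemma}

We first deduce the theorem and then return to the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $\eps\in\mathbb C$ let $U_\eps$ be the propagator of $(1+\eps m)V$. The corresponding kernel is $\sum_j(-\eps\,GmW)^jG$, and this series converges in $\fA$ for $|\eps|\le\eps_0$. So these potentials are regular and satisfy \eqref{H} uniformly.

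Let $N=N_n$ and $F(\eps)=U_\eps(t,0)(x,y)$. We proved \eqref{loglog} for complex potentials, and so
\begin{equation}\label{Fbound}
|F(\eps)|\le C_\eta\,\cL(t)/t,\qquad|\eps|\le\eps_0 .
\end{equation}
Matrix elements of $U_\eps(t,0)$ are holomorphic in $\eps$ by the Dyson series. Letting the test functions concentrate at $x$ and $y$, we see that $F$ is holomorphic for $|\eps|<\eps_0$, and that
$$
F'(0)=-i\int_0^t\la m(\tau)W(\tau)f_y(\tau),\widetilde f_x(t-\tau)\ra\,d\tau .
$$
On $[0,t]$ the function $m$ consists of $m_N$ and of terms supported in $\tau\le N$. It vanishes for $t/2\le\tau\le t$. Since $X\ge2\eta t$, the bounds \eqref{f1} and \eqref{a1} give, for $\tau\le t/2$,
\begin{equation}\label{out}
\|\widetilde f_x(t-\tau)-a_x(t-\tau)\|_{H^\g}\les\frac{\eta^{-\g}}t,\qquad\|\widetilde f_x(t-\tau)\|_{H^\g}\les\frac{\eta^\g}t .
\end{equation}
Here and below, constants that depend on $\eta$ are marked with a subscript. By \eqref{f5} and \eqref{out}, the times $\tau\le N$ contribute $O_\eta(1/t)$ to $F'(0)$.

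For the contribution of $m_N$, we have $\int\zeta\|f_y\|_{H^\g}d\tau\les\cL(t)$ by \eqref{f2}. We may therefore replace $\widetilde f_x$ by $a_x$ at a cost of $O(\eta^{-\g}\cL(t)/t)$. Next,
$$
\frac{|z-x|^2}{4(t-\tau)}=\psi-\frac{N^2}{4\tau}+\frac{|z|^2-4\eta\tau z_1}{4(t-\tau)},
$$
and $\tau/t\le N^{-1/2}$ on the support of $\zeta$. By Lemma~\ref{lem:phase},
$$
\Big\|a_x(t-\tau)-\frac{v}{4\pi it}e^{i\psi-iN^2/4\tau}\Big\|_2\les_\eta\frac{N^{-\g/2}}t .
$$
Since $2e^{i\psi}\cos\psi=1+e^{2i\psi}$, we arrive at
$$
F'(0)=-\frac1{8\pi t}\int\zeta e^{-iN^2/4\tau}\la Wf_y,v+ve^{2i\psi}\ra\,d\tau+O\Big(\frac{\eta^{-\g}\cL(t)}t\Big)+O_\eta\Big(\frac1t\Big).
$$
Because $v\in H^\g$, we have $\|ve^{-2i\eta z_1}\|_{H^{-\g}}\les\eta^{-\g}$. The term containing $e^{2i\psi}$ is thus part of the first error. By Lemma~\ref{lem:charge},
$$
t|F'(0)|\ge\Big(\frac1{16\pi}-C\eta^{-\g}\Big)\log\log N-C_\eta .
$$
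We now fix $\eta$ so large that $|F'(0)|\ge\cL(t)/(32\pi t)$ for all large $n$.

By \eqref{Fbound} and Cauchy's estimates,
$$
|F(\eps)-F(-\eps)-2\eps F'(0)|\les_\eta\eps^3\cL(t)/t,\qquad0<\eps\le\eps_0/2 .
$$
If $\eps>0$ is small enough, independently of $n$, it follows that
$$
\max\big(|F(\eps)|,|F(-\eps)|\big)\ge\frac{\eps\,\cL(t)}{64\pi t}
$$
for all large $n$. One of the two signs occurs for infinitely many $n$. As the kernels are continuous, either $m$ or $-m$ has the required property.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:charge}]
By \eqref{fdef} and Lemma~\ref{lem:K},
$$
(p*q)(\tau)\,v=a_y(\tau)-f_y(\tau)-(K_1Wf_y)(\tau).
$$
Let $\tau\ge4N$. Splitting the last convolution at $\tau/2$ and using \eqref{f2} and \eqref{f4}, we get
$$
\|(K_1Wf_y)(\tau)\|_2\les\sup_{[\tau/2,\tau]}\|f_y\|_2+\tau^{-1-\g}\log(2Y)\les\frac1{\tau\log(\tau/N)}.
$$
With \eqref{a2} and \eqref{f2} this yields
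$$
(p*q)(\tau)=c_y(\tau)+O\Big(\frac1{\tau\log(\tau/N)}\Big).
$$
Multiply by $\theta(\tau)=\zeta(\tau)e^{-iN^2/4\tau}/\log(\tau/N)$ and integrate. Setting $\Theta(\sigma)=\int_0^\infty p(\rho)\theta(\sigma+\rho)\,d\rho$, we obtain
\begin{equation}\label{qTheta}
\int_0^\infty q\,\Theta\,d\sigma=\frac1{4\pi i}\int\frac{\zeta(\tau)\,d\tau}{\tau\log(\tau/N)}+O(1)=\frac{\log\log N}{4\pi i}+O(1).
\end{equation}
The function $\Theta$ vanishes for $\sigma>N^{3/2}$. We claim that it is bounded for $0<\sigma<2N$, and that
\begin{equation}\label{Theta}
\Theta(\sigma)=\frac1{2\pi}\zeta(\sigma)e^{-iN^2/4\sigma}+O\Big(\frac1{\log(\sigma/N)}\Big),\qquad2N\le\sigma\le N^{3/2}.
\end{equation}

To prove \eqref{Theta}, put $\ell=\sigma^2/N^2$, so that $4\le\ell\le\sigma$. For $\tau\ge\sigma$ we have $|\theta'(\tau)|\les1/(\ell\log(\sigma/N))$. Hence
$$
\int_0^\ell p(\rho)\theta(\sigma+\rho)\,d\rho=\frac{\log(1+\ell)}{4\pi}\theta(\sigma)+O\Big(\frac1{\log(\sigma/N)}\Big).
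$$
As $\log(1+\ell)=2\log(\sigma/N)+O(1)$, this agrees with the right side of \eqref{Theta}. For $\rho>\ell$ we integrate by parts in $\tau=\sigma+\rho$, using
$$
e^{-iN^2/4\tau}=-4i\tau^2N^{-2}\,\partial_\tau e^{-iN^2/4\tau}.
$$
The result is at most a constant times
$$
\frac1{\log(\sigma/N)}\Big(\frac{\sigma^2}{N^2\ell}+\int_{\sigma+\ell}^{2N^{3/2}}\frac{\tau^2\,d\tau}{N^2(\tau-\sigma)^2}\Big)\les\frac1{\log(\sigma/N)},
$$
since $\tau^2\le2\sigma^2+2(\tau-\sigma)^2$. This proves \eqref{Theta}. If $\sigma<2N$, then $\tau-\sigma\ge\tau/2$ on the support of $\theta$, and the same integration by parts gives $\Theta(\sigma)=O(1)$.

Finally, $\int_0^{2Y}|q|\les1$ by \eqref{f5}, and $|q(\sigma)|\les1/(\sigma\log(\sigma/Y))$ for $\sigma\ge2Y$ by \eqref{f2}. The errors in $\Theta$ therefore contribute $O(1)$ to \eqref{qTheta}, and the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:ex}}\label{sec:ex}

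It suffices to bound $G$ on $L^2(\mathcal I\times\R^2)$ uniformly over bounded intervals $\mathcal I$. In this section $\|\cdot\|$ denotes an $L^2$ norm or an operator norm on $L^2$.

\begin{proof}[Proof of {\rm (a)}]
Let $\eps=\|W\|_\infty$, and let $\mu$ be the infimum in the hypothesis. Since $\mu\le\eps\|v\|_2^2$, the hypothesis forces $\eps\log L\le\|v\|_2^2/C_\beta$. Take $\mathcal I$ to be a union of intervals $[nL,(n+1)L)$, and let $E$ be the operator that averages a function of time over each of them. Denote convolution with $p$ on $\mathcal I$ again by $p$. We use two facts:
\begin{equation}\label{pfacts}
\Re\int_{\mathcal I}(pq)\,\overline q\,dt\ge0\quad\text{for all }q,\qquad\|p-EpE\|\les\log L .
\end{equation}
The first holds because $(1+|t|)^{-1}=\int_0^\infty e^{-\lambda(1+|t|)}d\lambda$ is positive definite. For the second, let $p_L(t)=\frac1{4\pi(L+t)}\mathbf 1_{t>0}$. Then $\|p-p_L\|_{L^1}=\frac1{4\pi}\log L$, and $p_L$ has total variation $O(1/L)$. The inequality $\|(1-E)g\|\le L\|g'\|$ shows that $(1-E)p_L$ has norm $O(1)$. By duality, so does $p_L(1-E)$. This proves \eqref{pfacts}.

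Given $F$, put $f=GF$, $h=F-Wf$, $q=\la h,v\ra$ and $\varphi=EpEq$. By \eqref{duh}, $f=Kh$. By Lemma~\ref{lem:K} and \eqref{pfacts}, this can be written as
$$
f=\varphi v+Rh,\qquad\|R\|\les\log L .
$$
Thus $h=F-\varphi Wv-WRh$. If $C_\beta$ is large, then $\|WR\|\le\frac12$, and so $\|h\|\les\|F\|+\eps\|\varphi\|$. Pairing the equation for $h$ with $v$ gives
$$
q(t)=\la F-WRh,v\ra-\varphi(t)\int_{\R^2}V(t,x)\,dx .
$$
By \eqref{pfacts}, $\Re\int q\,\overline\varphi\,dt\ge0$. Since $\varphi$ is constant on each interval of length $L$, we conclude that
$$
\mu\|\varphi\|^2\le\int_{\mathcal I}|\varphi|^2\int_{\R^2}V\,dx\,dt\le C\|F\|\|\varphi\|+C\eps^2\log L\,\|\varphi\|^2,
$$
where $C$ depends only on $\beta$. For $C_\beta\ge2C$ it follows that $\|\varphi\|\le2C\|F\|/\mu$. This bounds $h$, and then $f$, independently of $\mathcal I$.
\end{proof}

\begin{proof}[Proof of {\rm (b)} and {\rm (c)}]
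The spectrum of $H_0=-\Delta+V_0$ is purely absolutely continuous. By \eqref{EG}, $G_0(t)=ive^{-itH_0}v$ satisfies \eqref{Gstar}, and so $G_0$ is bounded on $L^2(\R\times\R^2)$. With $W_1=v^{-2}(V-V_0)$, Duhamel's formula gives $(1+G_0W_1)G=G_0$. Hence
$$
\big(1-(G_0W_1)^2\big)G=(1-G_0W_1)G_0 .
$$
By causality, it suffices to show that $\|(G_0W_1)^2\|\le\frac12$ on $L^2(\R\times\R^2)$. In case (b) this is immediate.

In case (c), note that $G_0$ is a Fourier multiplier in time with the bounded symbol
$$
\widehat G_0(\lambda)=v(H_0-\lambda-i0)^{-1}v .
$$
Its norm tends to zero as $|\lambda|\to\infty$, by the limiting absorption principle \cite{Agm}. Let $V_{1,j}$ be the coefficients of $V_1$ in \eqref{ap}. Then
$$
\|G_0W_1G_0\|\le\sum_j\|v^{-2}V_{1,j}\|_\infty\,\sup_{\lambda\in\R}\|\widehat G_0(\lambda-\Omega\omega_j)\|\,\|\widehat G_0(\lambda)\| .
$$
One of the two arguments has modulus at least $\frac12\Omega\inf|\omega_j|$. The right side therefore tends to zero as $\Omega\to\infty$, while $\|W_1\|_\infty$ does not depend on $\Omega$.
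\end{proof}

\end{document}
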